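\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{\mathbb{R}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\loc{{\rm loc}}\def\id{{\rm id}}\def\htop{h_{\rm top}}
\DeclareMathOperator{\Per}{Per}\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\numberwithin{equation}{section}

\title{Fast growth of the number of periodic points:\\ necessity of the sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $C^r$ diffeomorphisms, $2\le r\le\infty$, on isolated partially hyperbolic sets with an oriented one-dimensional center. Asaoka, Shinohara and Turaev showed that a blender, together with sign conditions on non-linearities and Schwarzian derivatives, makes arbitrarily fast growth of the number of periodic points generic. We prove a converse. If a map cannot be approximated by persistent heterodimensional cycles satisfying the sign conditions, then the number of its hyperbolic periodic points with non-trivial chain classes grows at most exponentially. For $r=\infty$ the rate is at most the topological entropy. Such cycles are also sufficient for generic fast growth, so we obtain an exact criterion for generic maps with finitely many chain classes. Without this finiteness assumption, we show that generic growth is either exponentially bounded or arbitrarily fast.
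\end{abstract}

\section{Introduction}

Our aim is to decide when a partially hyperbolic set with one-dimensional center supports fast growth of the number of periodic points. Artin and Mazur \cite{AM} found a dense set of smooth maps for which the number of isolated periodic points is exponentially bounded. No such bound is generic. Kaloshin \cite{Ka} showed that generic maps in Newhouse domains exceed any prescribed sequence. Bonatti, D\'iaz and Fisher \cite{BDF} proved the same in the $C^1$ topology for homoclinic classes with saddles of different indices. Berger \cite{Be1,Be2} obtained further $C^\infty$ examples and treated typical families. On the other side, Luo, Ma and Yang \cite{LMY} bound by the entropy the growth of those periodic points of a $C^\infty$ map whose Lyapunov exponents stay away from zero.

For a one-dimensional center and $r\ge2$ there is an obstruction to fast growth. Compositions of increasing convex maps, or of diffeomorphisms with negative Schwarzian derivative, have few fixed points. Asaoka, Shinohara and Turaev \cite{AST1,AST2} proved generic fast growth when two heteroclinic orbits carry opposite signs of both derivatives and are linked by a blender. They also gave examples, with one sign prevailing throughout the relevant region, in which the growth is robustly exponential. This leaves open whether other mechanisms can produce fast growth when their sign conditions fail. We show that there are none for periodic orbits with non-trivial chain classes. The setting is as follows; Section~\ref{s:main} has the precise statement.

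\medskip
{\bf Partial hyperbolicity.} The maximal invariant set $\Lambda_f$ of an isolating neighborhood has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$. The center is a line bundle with an invariant orientation. We write $\Per_n(f)$ for the points of least period $n$ in $\Lambda_f$, and $\Per_n^*(f)$ for the hyperbolic ones whose chain class is larger than their orbit.

{\bf Signatures.} A heteroclinic orbit from a center-repelling saddle $p$ to a center-attracting saddle $q$ determines a one-dimensional transition germ. Its signature consists of the signs of its non-linearity and, if $r\ge3$, of its Schwarzian derivative.

{\bf Persistent cycles.} Let $\cS^r$ be the open set of maps having two such orbits, from $p_1$ to $q_1$ and from $p_2$ to $q_2$, with opposite signatures, and such that each $W^u(q_i)$ meets each $W^s(p_j)$ for a dense set of nearby maps.

\begin{Mthm}
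Let $2\le r\le\infty$ and let $(a_n)$ be a sequence of positive numbers.
\begin{enumerate}
\item A generic $f\in\cS^r$ satisfies $\limsup\#\Per^*_n(f)/a_n=\infty$.
\item For every $f$ outside the closure of $\cS^r$, the number $\#\Per_n^*(f)$ grows at most exponentially. If $r=\infty$, the rate is at most $\htop(f|\Lambda_f)$.
\item For a generic $f$, the total number $\#\Per_n(f)$ has either the growth in 1 or the bound in 2.
\end{enumerate}
\end{Mthm}

Parts 2 and 3 are the main contribution. Part 1 contains the theorem of \cite{AST2} for $r\ge2$ and does not assume a blender. Li and Turaev \cite{LT} already observed that \cite{AST2} applies to their robust cycles under the sign conditions; our proof is different and uses no induction on flat periodic points. For generic maps with finitely many chain classes, in particular for transitive ones, the theorem says that fast growth occurs exactly when $f\in\cS^r$. We do not know whether the bound in part 2 also holds for periodic orbits which are chain classes by themselves. These are covered by part 3 only.

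\medskip
We describe the proofs. A long passage through a connection from $q$ to $p$ acts on the center as an affine map, as in \cite{LT}. We create many such connections, which provide arbitrary increasing affine maps. Affine maps and two germs of opposite signatures generate all jets as a semigroup. This yields an arc of periodic points.

Conversely, too many periodic points force a cluster on a short center arc, and there the return map is super-exponentially close to the identity. A perturbation of that size installs a heteroclinic pair with opposite signatures on the arc. The difficulty is to close the cycle, since the perturbation may destroy every orbit that returns to the cluster. We cut a returning orbit at its visits to the support of the perturbation. One of the pieces starts and ends extremely close to the strong manifolds of the arc, and we close it by pushing along the center. Pushing of this kind was used for closing lemmas by Gan and Shi \cite{GS} and by Shi and Wang \cite{SW}.

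Section~\ref{s:pre} fixes the notation. Section~\ref{s:main} reduces the theorem to three propositions, which are proved in Sections~\ref{s:cyc}, \ref{s:arc} and \ref{s:conv}. Section~\ref{s:ex} discusses examples.

\section{Preliminaries}\label{s:pre}

\subsection{Basic notation}
Fix a closed manifold $M$ of dimension $1+d_s+d_u$, with $d_s,d_u\ge1$, and an open set $U\subset M$. Put $k=r$ if $r<\infty$. If $r=\infty$, let $k\ge3$ be an arbitrary fixed integer; it suffices to construct smooth perturbations which are $C^k$-small.

For a local diffeomorphism $T$ of $\RR$ put $A(T)=T''/T'$ and $S(T)=T'''/T'-\frac32A(T)^2$. Then
\begin{equation}\label{cocycle}
\begin{split}
A(T_2\circ T_1)&=(A(T_2)\circ T_1)\,T_1'+A(T_1),\\
S(T_2\circ T_1)&=(S(T_2)\circ T_1)\,(T_1')^2+S(T_1).
\end{split}
\end{equation}

Let $\Lambda_f=\bigcap_{j\in\mathbb Z}f^j(\overline U)$. Let $\cD^r$ be the set of $f\in\Diff^r(M)$ for which $\Lambda_f$ has a dominated splitting $E^s\oplus E^c\oplus E^u$ of dimensions $d_s,1,d_u$, with a $Df$-invariant orientation of $E^c$. Let $\cP^r\subset\cD^r$ consist of the maps for which moreover $\Lambda_f\subset U$, the bundle $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. Both sets are open.

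All periodic and connecting orbits below are required to lie in $U$. The sets $\Per_n(f)$ and $\Per^*_n(f)$ are as in the introduction, chain classes being those of $f|\Lambda_f$.

A \emph{periodic arc} of period $n$ is a $C^r$ arc contained in $\Per_n(f)$ whose first $n$ iterates are disjoint. We only consider arcs tangent to $E^c$; for $f\in\cP^r$ this is automatic. Any diffeomorphism of the arc which is close to the identity and supported in its interior is the return map of a small perturbation supported near the arc. In particular, we can create any finite number of hyperbolic points of least period $n$ on it.

\subsection{Connections and signatures}
A \emph{saddle} is a hyperbolic periodic point of unstable index $d_u+1$ (\emph{center-repelling}) or $d_u$ (\emph{center-attracting}). A \emph{connection} from $P$ to $P'$ is a non-periodic orbit tending to the orbit of $P$ in the past and to that of $P'$ in the future. If $P$ is center-attracting and $P'$ is center-repelling, we call it \emph{fragile} and write $P\Rightarrow P'$. In all other cases domination makes the intersection transverse, hence stable under perturbation, and we write $P\to P'$. We say that $P$ is \emph{persistently connected} to $P'$ if $P\Rightarrow P'$ for a dense set of maps in a $C^r$-neighborhood of $f$.

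A \emph{heteroclinic pair} $(p,q)$ consists of a center-repelling $p$ and a center-attracting $q$ with $p\to q$. We recall the following from \cite[\S\S2.3--2.4]{AST2}. There are $C^r$ functions $\psi^u$ on $W^u(p)$ and $\psi^s$ on $W^s(q)$ which are constant on strong leaves, increase along $E^c$, and are multiplied by the central multiplier under the return map. They are unique up to positive factors and depend continuously on $f$ in the $C^r$ topology. Near a heteroclinic point $z$ the intersection $W^u(p)\cap W^s(q)$ is a curve, on which $\psi^s=T(\psi^u)$ for an increasing germ $T$.

The \emph{signature} of $z$ is the pair of signs of $A(T)$ and $S(T)$ at $\psi^u(z)$. For $r=2$ it is the first sign alone. Two signatures are \emph{opposite} if all their entries are non-zero and opposite. We call $z$ \emph{untwisted} if $\psi^u(z)\psi^s(z)<0$. Both properties survive $C^r$-small perturbations.

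\subsection{Transitions and itineraries}\label{ss:it}
We call $f$ \emph{regular} at a saddle $P$ if $f$ is smooth and its return map has the form
\[
(x,y,z)\mapsto(\lambda_Px,\,A^s_Py,\,A^u_Pz)
\]
in a smooth chart at $P$. Here the axes are $E^c,E^s,E^u$, and the first one is positively oriented. By domination, as $n\to\infty$,
\begin{equation}\label{dom}
\|(A_P^s)^n\|=o(\min\{1,\lambda_P^n\}),\qquad \|(A_P^u)^{-n}\|=o(\min\{1,\lambda_P^{-n}\}).
\end{equation}
By Sternberg's theorem \cite{St}, a small perturbation makes $f$ regular at finitely many given saddles. We can also make $\log\lambda_p/\log\lambda_q$ irrational for a given heteroclinic pair; then we call the pair \emph{regular}. A given fragile connection can be kept in this process, since a small smooth translation near one of its points restores it.

Consider a connection between regular saddles. Take a point $(x^-,0,z^-)$ of it in the first chart and an iterate $(x^+,y^+,0)$ in the second. At the first point the $z$-axis is $E^u$ and $\{y=0\}$ is tangent to $E^c\oplus E^u$. At the second the $y$-axis is $E^s$ and $\{z=0\}$ is tangent to $E^c\oplus E^s$. Hence the corresponding iterate $(x,y,z)\mapsto(\bar x,\bar y,\bar z)$ of $f$ has a smooth \emph{cross-form}
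\[
(\bar x,\bar y,z)=(X,Y,Z)(x,y,\bar z)\qquad\text{near }(x^-,0,0),
\]
and the \emph{central germ} $T(x)=X(x,0,0)$ has positive derivative. We use the same letter for a connection and its central germ. For a heteroclinic pair this is the germ defining the signature. For a fragile connection $x^-=x^+=0$.

Given finitely many connections, shrink the charts so that each connection has a point outside the charts and their iterates up to the period. By a perturbation near this point we can replace $\bar x$ by $h(\bar x)$, for any $h$ which is $C^k$-close to the identity. The perturbation is $C^k$-small, and it affects neither the other connections nor the linear maps. We say that we \emph{modify the connection by $h$}.

An \emph{itinerary} is a sequence of connections $T_1,\dots,T_m$, open or cyclic, in which $T_l$ ends at the saddle $P_l$ where $T_{l+1}$ begins. Let $T_l$ be modified by $h_l$. The orbits that follow the itinerary, with a \emph{passage} of $n_l$ periods near $P_l$, are given by
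\begin{gather}
\begin{split}
y_{l+1}&=(A^s_{P_l})^{n_l}Y_l(x_l,y_l,\bar z_l),\\
\bar z_l&=(A^u_{P_l})^{-n_l}Z_{l+1}(x_{l+1},y_{l+1},\bar z_{l+1}),
\end{split}\label{strong}\\
x_{l+1}=\lambda_{P_l}^{n_l}h_l(\bar x_l),\qquad \bar x_l=X_l(x_l,y_l,\bar z_l).\label{center}
\end{gather}

\begin{lemma}\label{l:red}
For large $n_l$, equations \eqref{strong} determine the $y_{l+1}$ and $\bar z_l$ as functions of $x_1,\dots,x_m$ (and of $y_1,\bar z_m$ in the open case). These functions do not depend on the $h_l$, and their $C^k$ norms are $O(\|(A_{P_l}^s)^{n_l}\|)$ and $O(\|(A_{P_l}^u)^{-n_l}\|)$. If the itinerary is cyclic, or if $y_1=0$ and $\bar z_m=0$, then in the $C^k$ norm
\[
\bar x_l=T_l(x_l)+o(\min\{1,\lambda_{P_{l-1}}^{n_{l-1}}\})+o(\min\{1,\lambda_{P_l}^{-n_l}\}).
\]
In the open case the first error is absent for $l=1$ and the second for $l=m$.
\end{lemma}
\begin{proof}
The right-hand sides of \eqref{strong} tend to zero with all derivatives. So they define a contraction whose fixed point has bounded derivatives. Substituting it back gives the first estimates, and \eqref{dom} gives the last.
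\end{proof}

Unless stated otherwise we take $y_1=0$ and $\bar z_m=0$ in open itineraries. A solution of \eqref{center} is then a connection, provided that $x_1=0$ if the first saddle is center-attracting and $h_m(\bar x_m)=0$ if the last is center-repelling.

\section{Main theorem and outline of the proof}\label{s:main}

Let $\cS^r$ be the set of $f\in\cD^r$ which satisfy the next two conditions.

\paragraph{Sign condition.} There are heteroclinic pairs $(p_1,q_1)$ and $(p_2,q_2)$, possibly equal, with heteroclinic points of opposite signatures.

\paragraph{Persistence.} Each $q_i$ is persistently connected to each $p_j$.

\medskip
This set is open. It contains the set $\cW^r$ of \cite{AST2}, with $U$ the domain of their cone fields, by the connecting lemma for blenders in \cite[\S2.6]{AST2}. We call a sequence of sets $Q_n\subset\Lambda_f$ \emph{slow} if
\[
\limsup_{n\to\infty}\frac1n\log\#Q_n\ \begin{cases}<\infty&\text{when }r<\infty,\\ \le\htop(f|\Lambda_f)&\text{when }r=\infty.\end{cases}
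\]

\begin{thm}\label{t:main}
Let $2\le r\le\infty$.
\begin{enumerate}
\item For every positive sequence $(a_n)$, the maps $f$ with $\limsup\#\Per_n^*(f)/a_n=\infty$ contain a residual subset of $\cS^r$.
\item For every $f\in\cP^r\setminus\overline{\cS^r}$ the sequence $\Per_n^*(f)$ is slow.
\item There are disjoint open sets $\cE^r,\cF^r$ with dense union in $\cP^r$ such that $\Per_n(f)$ is slow for every $f\in\cE^r$ and, for every positive sequence $(a_n)$, a generic $f\in\cF^r$ has $\limsup\#\Per_n(f)/a_n=\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:tame}
For every positive sequence $(a_n)$ there is a residual subset of $\cP^r$ in which every $f$ with finitely many chain classes in $\Lambda_f$ satisfies the following. If $f\in\cS^r$, then $\limsup\#\Per_n(f)/a_n=\infty$. Otherwise $\Per_n(f)$ is slow.
\end{cor}
\begin{proof}
A generic $f$ is Kupka--Smale and is not on the boundary of $\cS^r$. If it has finitely many chain classes, then $\Per_n(f)=\Per_n^*(f)$ for large $n$.
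\end{proof}

The theorem rests on three propositions.

\begin{prop}\label{p:stab}
Let $f\in\cD^r$ have a heteroclinic pair $(p,q)$ with an untwisted heteroclinic point, and suppose $q\Rightarrow p$. Then $f$ is approximated by maps for which $q$ is persistently connected to $p$.
\end{prop}

\begin{prop}\label{p:suff}
Let $\cV$ be a neighborhood of $f\in\cS^r$. There are arbitrarily large $n$ such that, for every $N$, some map in $\cV$ has $N$ saddles of least period $n$, each with a homoclinic connection.
\end{prop}

\begin{prop}\label{p:nec}
Let $f\in\cP^r$.
\begin{enumerate}
\item[(a)] If $\Per_n(f)$ is not slow, then $f$ is a limit of maps with periodic arcs whose periods tend to infinity.
\item[(b)] If $\Per_n^*(f)$ is not slow, then $f$ is a limit of maps having a heteroclinic pair $(p,q)$ with $q\Rightarrow p$ and with two untwisted heteroclinic points of opposite signatures.
\end{enumerate}
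\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part 1 follows by the argument of \cite{Ka}. Consider the maps in $\cS^r$ which have, for some $n\ge n_0$, more than $na_n$ saddles of least period $n$ with homoclinic connections. They form an open set, which is dense by Proposition~\ref{p:suff}. Intersect these sets over $n_0$.

For part 2, Proposition~\ref{p:stab} shows that the maps given by Proposition~\ref{p:nec}(b) lie in $\overline{\cS^r}$.

For part 3, let $\mathcal Z\subset\cP^r$ be the set of limits of maps with periodic arcs whose periods tend to infinity. It is closed in $\cP^r$. Let $\cF^r$ be its interior and $\cE^r$ its complement. Proposition~\ref{p:nec}(a) applies to $\cE^r$. In $\cF^r$, the maps with more than $na_n$ hyperbolic points of some least period $n\ge n_0$ form an open and dense set.
\end{proof}

\section{Perturbations near cycles}\label{s:cyc}

Throughout this section $p,p'$ are center-repelling and $q,q'$ are center-attracting. We write $\lambda=\lambda_p>1$ and $\mu=\lambda_q<1$. For a regular pair, every positive number is a limit of $\lambda^m\mu^n$ with $m,n\to\infty$.

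\subsection{Creating connections}

\begin{lemma}\label{l:unfold}
If $p\to q\Rightarrow p'$, then an arbitrarily small perturbation gives $p\to p'$. If $q'\Rightarrow p\to q$, then an arbitrarily small perturbation gives $q'\to q$.
\end{lemma}
\begin{proof}
We may assume regularity. Let $T$ be the connection $p\to q$ and $G$ the fragile one. In the itinerary $(T,G)$ put $x_1=x^-$ and solve $x_2=\mu^n\bar x_1$. Then $\bar x_2\to0$, and we modify $G$ by the translation by $-\bar x_2$. In the itinerary $(G,T)$ put $x_1=0$ and $x_2=x^-$, and modify $G$ by the translation by $\lambda^{-m}x^--\bar x_1\to0$.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $f$ be regular at saddles with $p\to p'\to q'\to q$. Every signature with non-zero entries that occurs for $(p',q')$ also occurs for $(p,q)$.
\end{lemma}
\begin{proof}
Let $H_1,T,H_2$ be the three connections, with $H_1(\beta)=0$, and let $m,n$ be the passages. By Lemma~\ref{l:red} the solutions for this itinerary are parametrized by $x=x_2$, and
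\[
x_1=\beta+\lambda_{p'}^{-m}\bigl(x/H_1'(\beta)+o(1)\bigr),\qquad
\bar x_3=H_2(0)+\lambda_{q'}^{n}\bigl(H_2'(0)T(x)+o(1)\bigr)
\]
in $C^k$. Up to increasing affine changes in the source and the target, the new central germ $x_1\mapsto\bar x_3$ thus converges to $T$.
\end{proof}

The next lemma uses the modulus $\log\lambda/\log\mu$ to split one fragile connection into two. A similar device is used for tangencies in \cite{GST}.

\begin{lemma}\label{l:double}
Let $(p,q)$ be a regular pair with $p\to p$, $q\to q$ and $q\Rightarrow p$. An arbitrarily $C^\infty$-small perturbation creates any prescribed number of distinct fragile connections from $q$ to $p$. Its support can be kept away from the two saddles and from finitely many given connections $p\to q$.
\end{lemma}
\begin{proof}
It suffices to replace one fragile connection $G$ by two, without touching the others. Let $H_q,H_p$ be homoclinic connections, with $H_q(0)=\alpha$ and $H_p(\beta)=0$. After modifying them by small translations we have $\alpha\beta\ne0$. Put $b=G'(0)$, and take passages $n$ near $q$ and $m$ near $p$ with $\lambda^m\mu^n\to|\beta/(b\alpha)|$. We modify $G$ by an affine map $h$.

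If $\alpha\beta<0$, use the itineraries $(H_q,G)$ and $(G,H_p)$. Solve all the equations that do not involve $h$. By Lemma~\ref{l:red}, the remaining ones are
\[
h\bigl(\mu^n(b\alpha+o(1))\bigr)=0,\qquad h\bigl(o(\lambda^{-m})\bigr)=\lambda^{-m}(\beta+o(1)).
\]
If $\alpha\beta>0$, use $(G)$ and $(H_q,G,H_p)$. The remaining equations are
\[
h(0)=0,\qquad h\bigl(\mu^n(b\alpha+o(1))\bigr)=\lambda^{-m}(\beta+o(1)).
\]
In both cases the error terms are numbers independent of $h$. The two equations determine $h$, and $h\to\id$. The two resulting connections are distinct. They pass through the support of the modification, so they differ from the other fragile connections.
\end{proof}

\begin{lemma}\label{l:affine}
Let $G$ be a fragile connection of a regular pair and let $B$ be an increasing affine map. Take $m,n\to\infty$ with $G'(0)\lambda^m\mu^n\to B'$, and modify $G$ by the translation by $\lambda^{-m}B(0)$. Suppose that $G=T_l$ occurs in an itinerary between passages $n$ and $m$, and put $\xi=h_{l-1}(\bar x_{l-1})$. Then $x_{l+1}=B(\xi)+o(1)$ in $C^k$.
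\end{lemma}
\begin{proof}
We have $x_l=\mu^n\xi$ and $x_{l+1}=\lambda^m\bigl(G(\mu^n\xi)+o(\mu^n)+o(\lambda^{-m})\bigr)+B(0)$.
\end{proof}

\subsection{Stabilization}
Proposition~\ref{p:stab} is essentially a case of the local stabilization theorem of Li and Turaev \cite{LT}. The lemmas above give a short proof, by constructing a blender in the sense of Bonatti and D\'iaz \cite{BD}.

\begin{proof}[Proof of Proposition~\ref{p:stab}]
Assume that the pair is regular. Let $T$ be the untwisted connection, so that $x^-x^+<0$. Let $G$ be fragile and $b=G'(0)$. Take $\lambda^m\mu^n\to-x^-/(bx^+)$. In the itinerary $(G,T,G)$ put $x_1=0$ and $x_2=x^-$. We get a fragile connection if the modification $h$ of $G$ satisfies
\[
h\bigl(o(\lambda^{-m})\bigr)=\lambda^{-m}x^-,\qquad h\bigl(\mu^n(bx^++o(1))\bigr)=0 .
\]
These equations determine an affine map $h\to\id$. With the same $h,m,n$, the itineraries $(G,T)$ and $(T,G)$ lead to the solvable equations $x_2=x^-+o(1)$ and $T(x_1)=x^++o(1)$. So we also have $q\to q$ and $p\to p$. Lemma~\ref{l:double} now provides four fragile connections $G_+,G_-,G^s,G^u$.

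Use $(x,y,\bar z)$ as coordinates at the start of $T$. Let $\Pi$ be the box $|x-x^-|\le\delta$, $|y|,|\bar z|\le\delta^2$, rescaled to the unit box. Apply Lemma~\ref{l:affine} to $G_\pm$ with
\[
B_\pm(\xi)=x^-+\tfrac34(\xi-x^+)/T'(x^-)\pm\delta/5 .
\]
The itineraries $(T,G_\pm,T)$, with $y_1$ and $\bar z_3$ free, define two return maps $R_\pm:(x,y,\bar z)\mapsto(x',y',\bar z')$ of $\Pi$. If $\delta$ is small and the passages are long, their cross-forms $(x,y,\bar z')\mapsto(x',y',\bar z)$ are $C^1$-close to $(\frac34x\pm\frac15,0,0)$.

Call a graph $y\mapsto(x,\bar z)$ in $\Pi$ \emph{horizontal} if its slope is at most $1/100$ and $|x(0)|\le1/2$. If $\pm x(0)\ge0$, its preimage under $R_\pm$ is again horizontal. Hence every horizontal graph contains a point with an infinite backward orbit under $R_+,R_-$.

Translate $G^s$ by $-(G^s)'(0)\mu^nx^+$ and $G^u$ by $\lambda^{-m}x^-$, with $m,n$ large. The itinerary $(T,G^s)$ shows that $W^s(p)$ contains a horizontal graph. The itinerary $(G^u,T)$ shows that $W^u(q)$ contains a graph over $\bar z$ which is $C^1$-close to $\{x=0,\,y=0\}$.

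All these properties are $C^1$-open. For any nearby map, let $w$ be a point of the first graph with an infinite backward orbit. The cross-forms are contractions. Therefore the image of the second graph under the last $i$ maps of that backward orbit passes within $O((4/5)^i)$ of $w$. The orbit of $w$ next follows $G^s$, which is used nowhere else. An arbitrarily small translation there creates $q\Rightarrow p$.
\end{proof}

\section{Creating periodic arcs}\label{s:arc}

\subsection{Germs of one-dimensional diffeomorphisms}
The commutator step in the next proof comes from \cite{AST1}. Since all linear maps are available here, no perturbation of the germs is needed.

\begin{lemma}\label{l:jets}
Let $T_1,T_2$ be increasing smooth germs of diffeomorphisms fixing $0$, with opposite signatures. Together with the maps $x\mapsto cx$, $c>0$, they generate as a semigroup all $k$-jets of increasing diffeomorphisms fixing $0$.
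\end{lemma}
\begin{proof}
Let $N_j$ be the group of $j$-jets with derivative $1$, and let $\Sigma_j\subset N_j$ consist of those that are generated. It is a semigroup, invariant under $F\mapsto F_c=c^{-1}F(c\,\cdot)$. We show that $\Sigma_j=N_j$ for $2\le j\le k$.

By \eqref{cocycle}, $A$ and $S$ are additive on jets with derivative $1$. Also $A(F_c)=cA(F)$ and $S(F_c)=c^2S(F)$. Since $A$ takes both signs on $\Sigma_2$, we get $\Sigma_2=N_2$.

For $j\ge3$, let $Z=\{x+ax^j\}\cong\RR$ be the kernel of $N_j\to N_{j-1}$. It is central. By induction and scaling, it is enough to find elements of both signs in $\Sigma_j\cap Z$.

Let $j=3$. Take $F\in\Sigma_3$ with either prescribed sign of $S(F)$, and $G\in\Sigma_3$ with $A(G)=-A(F)$. Then $G^m\circ F_m$ has $A=0$ and $S=m^2S(F)+mS(G)$. For large $m$ this has the prescribed sign.

Let $j\ge4$. The commutator of $F=x+x^2$ and $G=x+x^{j-1}$ is $K=x\pm(j-3)x^j\in Z$. Choose $F_1,F_2,G_1,G_2\in\Sigma_j$ equal to $F,F^{-1},G,G^{-1}$ modulo $Z$. For a fixed $L\in Z$,
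\[
F_1^mG_1^mF_2^mG_2^m=K^{m^2}L^m,\qquad G_1^mF_1^mG_2^mF_2^m=K^{-m^2}L^m .
\]
For large $m$ these elements have opposite signs.
\end{proof}

\subsection{Construction of the arc}

\begin{proof}[Proof of Proposition~\ref{p:suff}]
Shrink $\cV$ so that the signatures persist and each relation $q_i\Rightarrow p_j$ holds densely in it. Apply Lemma~\ref{l:unfold} four times, recreating the required fragile connection each time. We obtain $p_1\to p_1$, $q_1\to q_1$, $p_1\to p_2$ and $q_2\to q_1$. Put $(p,q)=(p_1,q_1)$. Create $q\Rightarrow p$, and make the saddles and the pair $(p,q)$ regular. By Lemma~\ref{l:transfer} there are connections $T_1,T_2$ from $p$ to $q$ with opposite signatures. Choose a third one, $T_0$.

Put $\Theta_0=T_0$. By Lemma~\ref{l:jets} there are $\Theta_1,\dots,\Theta_{m-1}\in\{T_1,T_2\}$ and increasing affine maps $B_0,\dots,B_{m-1}$, with $B_l(x_l^+)=x^-_{l+1}$ for $l$ modulo $m$, such that
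\[
\Phi=\Theta_0\circ B_{m-1}\circ\Theta_{m-1}\circ\dots\circ B_1\circ\Theta_1\circ B_0
\]
has the $k$-jet of the identity at $x_0^+$. Here $x_l^\pm$ are the base points of $\Theta_l$. Lemma~\ref{l:double} gives distinct fragile connections $G_0,\dots,G_{m-1}$ without changing these germs. Modify each $G_l$ as in Lemma~\ref{l:affine}, with $B=B_l$. Consider the cyclic itinerary
\[
(\Theta_0,G_0,\Theta_1,G_1,\dots,\Theta_{m-1},G_{m-1}),
\]
in which $T_0$ occurs once. We shall modify $T_0$ by a map $h$.

Let $x_l$ and $\bar x_l$ now refer to $\Theta_l$, and treat $\xi_0=h(\bar x_0)$ as a free variable. The other equations are
\[
x_{l+1}=B_l(\xi_l)+o(1)\quad(0\le l<m),\qquad \xi_l=\Theta_l(x_l)+o(1)\quad(0<l<m).
\]
This is a $C^k$-small perturbation of a triangular system, and it does not involve $h$. For $\xi_0$ in a fixed interval around $x_0^+$ it has a smooth solution. The solution gives $\bar x_0=\tilde\Phi(\xi_0)$, where $\tilde\Phi\to\Phi$ in $C^k$ as the passages grow.

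Choose a cutoff function $\chi$, equal to $1$ near $x_0^+$, at such a small scale that $\chi\cdot(\Phi^{-1}-\id)$ is $C^k$-small. For long passages $h=\id+\chi\cdot(\tilde\Phi^{-1}-\id)$ is $C^k$-close to the identity, and $h\circ\tilde\Phi=\id$ on an interval. This interval parametrizes a periodic arc. Its period $n$ is the total length of the itinerary, because $T_0$ occurs once. So $n$ is as large as we wish.

The saddles and connections used form a compact invariant set. It is partially hyperbolic, since its invariant measures live on the orbits of $p$ and $q$. The orbit of the arc stays near this set, so it is tangent to $E^c$ and has strong manifolds of uniform size. It also passes very close to $p$ and $q$. Create $N$ center-attracting saddles $a$ on the arc. Their strong manifolds cross $W^u_\loc(p)$ and $W^s_\loc(q)$, so $p\to a\to q$. For each $a$ in turn, recreate $q\Rightarrow p$ and apply Lemma~\ref{l:unfold} to obtain $q\to a$. Then every $a$ is homoclinically related to $q$, and so has a homoclinic connection.
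\end{proof}

\section{Creating cycles from many periodic points}\label{s:conv}

Fix $f\in\cP^r$ and an adapted metric \cite{Go}. Choose narrow invariant cone fields around $E^s$, $E^u$, $E^c\oplus E^s$ and $E^c\oplus E^u$ on a neighborhood $U_1\Subset U$ of $\Lambda_f$. The last two intersect in the center cone. Let $\mathbf e$ be a smooth vector field which on $U_1$ is a unit field in the positive half of the center cone. A $u$-disk or $s$-disk is a disk of dimension $d_u$ or $d_s$ tangent to the corresponding cone.

By compactness, $\Lambda_f$ has a neighborhood $U_0$ with the following property. Every finite orbit in $\overline U$ of a sequence of maps $C^1$-close to $f$, with both ends in $U_0$, lies in $U_1$.

\subsection{Three preparatory lemmas}
For a vector field $\mathbf v$ let $\exp(\mathbf v)$ be the map $w\mapsto\exp_w\mathbf v(w)$.

\begin{lemma}\label{l:push}
There is $C>0$ with the following property. Let $g$ be $C^1$-close to $f$, let $\phi:M\to[0,1]$ be smooth, and let $\epsilon(1+\|\phi\|_{C^1})$ be small. Suppose that $w_0,\dots,w_N\in U$ satisfy
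\[
d(w_{j+1},g(w_j))\le\epsilon\,\phi(g(w_j)).
\]
Let $D^u,D^s\subset U_0$ be a $u$-disk around $w_0$ and an $s$-disk around $w_N$, of radii greater than $C\epsilon$. Then for some $|t|\le C\epsilon$ the map $\exp(t\phi\mathbf e)\circ g$ has an orbit segment of length $N$ in $U$ from $D^u$ to $D^s$. Its ends are within $C\epsilon$ of $w_0$ and $w_N$.
\end{lemma}
\begin{proof}
Choose vector fields $\mathbf v_j$ of $C^1$ norm $O(\epsilon)$ such that the maps
\[
g_j=\exp\bigl(\phi\cdot(t\mathbf e+(1-\tau)\mathbf v_j)\bigr)\circ g
\]
send $w_j$ to $w_{j+1}$ when $\tau=t=0$. We continue this orbit from $\tau=0$ to $\tau=1$, adjusting $t$ so that its ends stay on $D^u$ and $D^s$.

Along the current orbit, let $E_j^u$ be the forward images of $TD^u$ and $E^s_j$ the backward images of $TD^s$. Intersect the forward images of a plane in the center-unstable cone with the backward images of a plane in the center-stable cone to get lines $E_j^c$. This invariant splitting lies in the narrow cones, so its projections are uniformly bounded. Let $\omega_j$ be an invariant family of covectors vanishing on $E_j^s\oplus E_j^u$. Since the orientation is preserved, we can take all $\omega_j(\mathbf e)$ positive.

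The linearized problem is
\[
\dot w_{j+1}=Dg_j\,\dot w_j+\zeta_j,\qquad \dot w_0\in E_0^u,\quad \dot w_N\in E_N^s,
\]
where $\zeta_j=\dot t\,\partial_tg_j+\dot\tau\,\partial_\tau g_j$. It is solvable if and only if $\sum\omega_{j+1}(\zeta_j)=0$. The solution is then unique. Summing geometric series in the strong components gives $|\dot w_0|+|\dot w_N|\le C\max|\zeta_j|$. With $\phi_j=\phi(g(w_j))$ and a uniform $c>0$,
\[
\omega_{j+1}(\partial_tg_j)\ge c\,\phi_j\|\omega_{j+1}\|,\qquad |\omega_{j+1}(\partial_\tau g_j)|\le C\epsilon\,\phi_j\|\omega_{j+1}\|.
\]
If all $\phi_j$ vanish, the current orbit is a $g$-orbit and we take $t=0$. Otherwise the implicit function theorem continues the solution in $\tau$, with $|\dot t|,|\dot w_0|,|\dot w_N|\le C\epsilon$. The ends therefore stay inside the disks, and the orbit stays in $U_1$. By compactness the continuation reaches $\tau=1$.
\end{proof}

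\begin{lemma}\label{l:loop}
There is $\epsilon_1>0$ with the following property. For $P\in\Per_n^*(f)$ and $\tau>0$ there are maps $g$ arbitrarily close to $f$ with an orbit segment $u_0,\dots,u_N$ in $U$ whose ends are $\tau$-close to $P$. Moreover, for some $j\le N$, either $d(u_j,f^jP)>\epsilon_1$ or $d(u_{N-j},f^{-j}P)>\epsilon_1$.
\end{lemma}
\begin{proof}
The chain class of $P$ contains points $a\in W^u(P)\setminus\{P\}$ and $b\in W^s(P)\setminus\{P\}$ arbitrarily near $P$. One of the two manifolds is a strong manifold. So either the forward orbit of $a$ or the backward orbit of $b$ separates from that of $P$ by a uniform distance. Apply Lemma~\ref{l:push}, with $\phi=1$ and $\epsilon\to0$, to long $\epsilon$-chains from $a$ to $b$.
\end{proof}

\begin{lemma}\label{l:signs}
Let $p\ne q$ be interior points of a periodic arc. An arbitrarily small perturbation supported near the arc keeps it invariant and makes $(p,q)$ a heteroclinic pair with two untwisted heteroclinic points of opposite signatures on the arc.
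\end{lemma}
\begin{proof}
Identify the arc with an interval. By symmetry assume $p<q$. Take a small smooth vector field which is positive on $(p,q)$ and constant on its middle third. Let it equal $\alpha(x-p)$ near $p$ and $-\beta(x-q)$ near $q$. We can let $\alpha,\beta>0$ tend to zero, keeping the field small and unchanged on the middle third.

Let $t$ be the time coordinate on $(p,q)$, chosen so that $[0,1]$ lies in the middle third. Choose $\kappa=\id+\epsilon\varphi$ with $\varphi$ supported in $(0,1)$, such that $(\varphi'',\varphi''')$ equals $(1,1)$ at one point and $(-1,-1)$ at another. For small $\epsilon$, the pair $(A(\kappa),S(\kappa))$ has opposite signs at these points. Let the return map be the time-one map followed by $\kappa$. At the point $\kappa(t)$, $0<t<1$, we have
\[
\psi^u=e^{\alpha t}>0>-e^{-\beta\kappa(t)}=\psi^s .
\]
By \eqref{cocycle} the signature is given by the signs of $A(\kappa)-\alpha-\beta\kappa'$ and $S(\kappa)+\frac12(\alpha^2-\beta^2\kappa'^2)$. Take $\alpha,\beta$ small.
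\end{proof}

\subsection{Clusters of periodic points}
Suppose that $Q_n=\Per_n(f)$ in case (a), or $Q_n=\Per_n^*(f)$ in case (b), is not slow. We let $n\to\infty$ along a suitable subsequence, and constants $C$ do not depend on $n$. A quantity is \emph{negligible} if it is $O(e^{-Cn})$ for every $C$.

We use the following familiar consequence of the cone conditions (compare \cite{DF}). There is $\epsilon_0>0$ such that, for $g$ near $f$:
\begin{itemize}
\item[(O)] A finite set $Q\subset\Lambda_g$ of periodic points with $\diam g^j(Q)\le\epsilon_0$ for all $j$ has a linear order such that, for $P<P'$, every chord from $g^jP$ to $g^jP'$ lies in the positive half of the center cone.
\end{itemize}
Indeed, a short chord outside the center-stable cone is iterated into the unstable cone and then expanded, so it cannot be periodic and stay short. The center-unstable cone is treated symmetrically, and the two halves of the center cone are not interchanged.

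For any $\alpha>0$ and large $n$, we can cover $\Lambda_f$ by $e^{(\htop+\alpha)n}$ sets whose first $n$ iterates have diameter at most $\epsilon_0$. So (O) applies to a set of $N_n$ points of $Q_n$. Here $1/N_n$ is negligible if $r<\infty$, and $N_n\ge e^{2\alpha n}$ for some $\alpha>0$ if $r=\infty$. Divide these points into blocks of $n$ consecutive ones. At each time the diameters of the blocks have a bounded sum. Hence some block, which we call the \emph{cluster}, satisfies
\begin{equation}\label{block}
\sum_{j=0}^{n-1}\diam f^j(\text{cluster})\le Cn^2/N_n .
\end{equation}
Let $P^-<P^+$ be its extreme points and $P$ another of its points.

In case (a) put $g=f$. In case (b) take $g$ and $u_0,\dots,u_N$ from Lemma~\ref{l:loop}, with $\tau/\min_\pm d(P,P^\pm)$ negligible. The cluster is then hyperbolic. We take $g$ negligibly close to $f$, and so close that its continuation still satisfies \eqref{block}. We keep the same names for the continued points.

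Use exponential charts at $g^jP$ with axes $E^c,E^s,E^u$ and the maximum norm. Let $\delta_j$ be the difference of the $x$-coordinates of $g^jP^+$ and $g^jP^-$. It is comparable to the diameter of the cluster at time $j$, and
\[
\delta_{j+1}=\|Dg|E^c(g^jP)\|\,\delta_j\,(1+O(\delta_j)).
\]
Put $\eta=n\sum_{j<n}\delta_j$ and $s_j=\delta_j/\eta$. Then $\eta$ is negligible if $r<\infty$, and $\eta\le e^{-\alpha n}$ if $r=\infty$. Also $\sum s_j=1/n$, and hence $s_j\ge e^{-Cn}$.

Rescale the $j$-th chart by $1/s_j$. This does not change the meaning of ``negligible''. The cluster now lies in the ball of radius $\eta$, and on the ball of radius $2$ the map $g$ becomes
\begin{equation}\label{model}
g_j(w)=(x,A_j^sy,A_j^uz)+R_j(w),\qquad \|R_j\|_{C^l}\le C_ls_j\quad(l\le r).
\end{equation}
By domination, $\|A_j^s\|,\|(A_j^u)^{-1}\|\le\nu$ for a constant $\nu<1$. Cut off $R_j$ outside the unit ball, so that $g_j$ becomes a diffeomorphism of the whole space. Put $F=g_{n-1}\circ\dots\circ g_0$.

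We apply the standard theory of invariant manifolds and strong foliations for Lipschitz-small perturbations of linear maps \cite{HPS}. There is an $F$-invariant Lipschitz graph $W^c$ over the $x$-axis, of slope $o(1)$, which contains all fixed points and on which $F$ is increasing. Slide a point along its strong unstable leaf to the center-stable manifold, and then along the strong stable leaf to $W^c$. This defines a projection $\pi$ onto $W^c$ which commutes with $F$. The first displacement contracts in the past and the second in the future. So, with $\theta=e^{-cn}$ for some $c>0$,
\begin{equation}\label{shadow}
|w-\pi w|\le C\theta^{i}\dist(F^{-i}w,W^c)+C\theta^{j}\dist(F^{j}w,W^c)\qquad(i,j\ge0).
\end{equation}

Let $I$ be the arc of $W^c$ between $P^-$ and $P^+$, and let $V_\rho$ denote its $\rho$-neighborhood. Then $F(I)=I$, and $g^j(I)$ has diameter $O(\delta_j)$ in $M$.

\begin{lemma}\label{l:sep}
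Let $\rho=e^{-C_0n}$ with $C_0$ large. Then $g^{\pm n}=F^{\pm1}$ on $V_{\sqrt\rho}$, and $g^i(V_{\sqrt\rho})\cap V_{\sqrt\rho}=\emptyset$ for $0<i<n$.
\end{lemma}
\begin{proof}
For $n$ steps in either direction, orbits from $V_{\sqrt\rho}$ stay within $e^{Cn}\sqrt\rho$ of the orbit of $I$. They remain in the unit balls, which gives the first claim. If $w$ and $g^iw$ both lie in $V_{\sqrt\rho}$, then for $0\le j<n$
\[
d(g^{j+i}P,g^jP)\le C(\delta_j+\delta_{j+i})+e^{Cn}\sqrt\rho .
\]
The sum over $j$ tends to zero. Hence (O) applies to the orbit of $P$ under $g^i$. The map $g^i$ preserves the order of this finite set, so it fixes $P$. This contradicts the least period being $n$.
\end{proof}

\begin{lemma}\label{l:flat}
There are a negligible $\sigma>0$ and a diffeomorphism $h$, supported in $V_\sigma$ and negligibly $C^k$-close to the identity, such that $h\circ g$ has a periodic arc $\hat I\subset V_{\sigma/2}$ of period $n$. The Hausdorff distance between $\hat I$ and $I$ is negligible. Moreover, $F$ moves points at negligible distance from $I$ by a negligible amount.
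\end{lemma}
\begin{proof}
For $|x|\le1/2$ we look for an orbit $w_0,\dots,w_n$ of the maps $g_j$ with $x_0=x$, $y_n=y_0$ and $z_n=z_0$. Write the equations as
\[
x_j=x+\sum_{i<j}R_i^c(w_i),\quad y_{j+1}=A_j^sy_j+R_j^s(w_j),\quad z_j=(A_j^u)^{-1}\bigl(z_{j+1}-R^u_j(w_j)\bigr).
\]
By \eqref{model} and $\sum s_j=1/n$, they define a contraction in the supremum norm, with derivatives bounded independently of $n$. We obtain a graph $\gamma(x)=w_0$ of slope $o(1)$, whose orbits stay in the unit balls, and a function $\Delta$ with
\[
F(\gamma(x))=\gamma(x)+(\Delta(x),0,0),\qquad \|\Delta\|_{C^l}\le C_l\quad(l\le r).
\]
By uniqueness the cluster lies on $\gamma$. Thus $\Delta$ has $n$ zeros in the interval $K\subset[-\eta,\eta]$ between the $x$-coordinates of $P^\pm$.

We claim that there is a function $\tilde\Delta$, negligible in $C^k$, which equals $\Delta$ on a non-degenerate interval $\hat K\subset K$ at negligible Hausdorff distance from $K$.

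If $r=\infty$, put $\eta_*=e^{-\alpha n}$. For every $l$ and large $n$, Rolle's theorem gives $\|\Delta\|_{C^k}\le C_l\eta_*^{l-k}$ on $[-2\eta_*,2\eta_*]$. So this norm is negligible. Cut off $\Delta$ at the scale $\eta_*$ and take $\hat K=K$.

If $r<\infty$, then $K$ has negligible length. By Rolle's theorem there is an interior point $\xi$ with $\Delta^{(r)}(\xi)=0$, and the lower derivatives at $\xi$ are $O(\eta)$. The Taylor polynomial at $\xi$ is therefore negligible. The remainder has zero $r$-jet, so it becomes negligible in $C^r$ after a cutoff at a sufficiently small scale. Let $\tilde\Delta$ be the sum of these two terms, cut off at unit scale. This proves the claim.

For $w\in\gamma(\hat K)$ the distances $|F^{\pm1}w-w|$ are negligible. By \eqref{shadow} with $i=j=1$, so is $\dist(w,W^c)$. Hence $\hat I=\gamma(\hat K)$ is negligibly close to $I$. Since $F$ has Lipschitz constant at most $e^{Cn}$, the last assertion of the lemma follows.

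The function $D=\tilde\Delta\circ(\id+\tilde\Delta)^{-1}$ is negligible in $C^k$. Choose a negligible $\sigma$ so large that $\sigma^{-k}\|D\|_{C^k}$ is negligible and $\hat I\cup F(\hat I)\subset V_{\sigma/2}$. Take a cutoff $\chi$ supported in $V_\sigma$ and equal to $1$ on $V_{\sigma/2}$, with $\|\chi\|_{C^k}\le C\sigma^{-k}$. Put
\[
h(w)=w-\chi(w)\,(D(x),0,0).
\]
Then $h\circ F$ fixes $\hat I$ pointwise. By Lemma~\ref{l:sep}, $\hat I$ is a periodic arc of $h\circ g$ of period $n$.
\end{proof}

This proves Proposition~\ref{p:nec}(a).

\subsection{Closing the cycle}

\begin{proof}[Proof of Proposition~\ref{p:nec}(b)]
Enlarge $\sigma$, keeping it negligible, so that $u_0,u_N\in V_\sigma$.

\emph{Step 1: cutting the returning orbit.}
A \emph{visit} is a maximal run $u_i,u_{i+n},\dots,u_{i+ln}$ of points of the segment in $V_\rho$. By Lemma~\ref{l:sep}, different visits occupy disjoint intervals of time. A visit is \emph{deep} if it meets $V_\sigma$. The visits containing $u_0$ and $u_N$ are deep. They are distinct by Lemma~\ref{l:loop}, since during a visit the orbit stays $o(1)$-close to that of $P$.

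Let $J$ be the smallest arc of $W^c$ containing $I\cup\pi(V_\sigma)$. It lies within $C\sigma$ of $I$. The projections of the points of a visit form a monotone sequence in $W^c$, which cannot cross $P^-$ or $P^+$. If a deep visit begins with its projection outside $J$, this sequence moves toward $I$ and enters $J$. So it ends in $J$.

By the choice of $\tau$, the first and last visits project entirely into $I$. Take the earliest deep visit, other than the first one, which begins with its projection in $J$. The preceding deep visit then ends with its projection in $J$. Let $w$ be the last point of that preceding visit and $\tilde w$ the first point of the chosen one. Thus $\pi w,\pi\tilde w\in J$.

Since $Fw$ and $F^{-1}\tilde w$ lie outside $V_\rho$ and $I$ is invariant,
\begin{equation}\label{far}
\rho e^{-Cn}\le\dist(w,I),\ \dist(\tilde w,I)\le\rho .
\end{equation}
The orbit from $w$ to $\tilde w$ does not meet $V_\sigma$.

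Choose distinct interior points $q,p\in\hat I$ negligibly close to $\pi w$ and $\pi\tilde w$, respectively. Apply Lemma~\ref{l:signs} to $h\circ g$ and these points. We obtain $\hat g=\hat h\circ g$, where $\hat h$ is supported in $V_\sigma$ and negligibly close to the identity. The orbit from $w$ to $\tilde w$ is also an orbit of $\hat g$. For $\hat g$, the manifolds $W^u_\loc(q)$ and $W^s_\loc(p)$ are strong manifolds, so they have uniform size. In our chart they are graphs over $z$ and $y$ of slope $o(1)$.

\emph{Step 2: the ends are negligibly close to these manifolds.}
Let $w'\in W^u_\loc(q)$ have the same $z$-coordinate as $w$. Let $\sigma'$ be a negligible bound for $\sigma$, $|q-\pi w|$, $\|\hat h-\id\|_{C^0}$ and the displacement of $J$ under $F$. Choose $m\to\infty$ so slowly that $e^{Cnm}\sigma'$ is negligible for every $C$.

By \eqref{far}, the visit ending at $w$ has more than $m$ points after its last point in $V_\sigma$. By \eqref{shadow}, the point $F^{-m}w$ is within $C(\sigma+\theta^m)$ of its projection. By monotonicity this projection lies in $J$, so it is within $(m+1)\sigma'$ of $q$. On the other hand, $\hat g^{-nm}w'$ is within $C\theta^m$ of $q$, after decreasing $c$ if necessary. It is also within $e^{Cnm}\sigma'$ of $F^{-m}w'$. Therefore
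\[
|F^{-m}w-F^{-m}w'|\le C\theta^m+e^{Cnm}\sigma' .
\]
By \eqref{model}, chords in the cone $|z|\le\max\{|x|,|y|\}$ stay in it under $g_j^{-1}$, and their lengths are multiplied by at least $1-Cs_j$. The chord $w-w'$ lies in this cone. Hence
\[
|w-w'|\le2^m\bigl(C\theta^m+e^{Cnm}\sigma'\bigr),
\]
which is negligible. The same argument with time reversed gives a point $\tilde w'\in W^s_\loc(p)$ negligibly close to $\tilde w$.

\emph{Step 3: pushing.}
Put $\ell=|w'-q|$ and $\tilde\ell=|\tilde w'-p|$. By \eqref{far}, both lie between $\rho e^{-Cn}$ and $C\rho$. Let $\phi$ be supported in the balls of radii $\ell/10$ and $\tilde\ell/10$ around $w'$ and $\tilde w'$, and equal to $1$ on the balls of half these radii. We can take $\|\phi\|_{C^k}\le e^{Cn}$. Let $D^u$ be the $\hat g$-preimage of the part of $W^u_\loc(q)$ in the first ball. Let $D^s$ be the part of $W^s_\loc(p)$ in the second ball.

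The support of $\phi$ misses the orbit of $\hat I$, the sets $\hat g^{-j}(D^u)$ for $j\ge0$, and the sets $\hat g^j(D^s)$ for $j\ge1$. To see this, note that by Lemma~\ref{l:sep} only the returns to $V_{\sqrt\rho}$ matter. The returns of $D^u$ lie in $W^u_\loc(q)$ within $\ell/2$ of $q$, and those of $D^s$ lie in $W_\loc^s(p)$ within $\tilde\ell/2$ of $p$. The first ball is also disjoint from $\hat I\cup W^s_\loc(p)$. Indeed, on this union the $z$-component of the displacement from $q$ is an $o(1)$ fraction of its length, while on the ball it is at least half of it. The second ball is treated symmetrically.

Consider the pseudo-orbit
\[
\hat g^{-1}(w'),\ w,\ \hat g(w),\ \dots,\ \hat g^{-1}(\tilde w),\ \tilde w'.
\]
It has only two jumps. They are negligible and occur where $\phi=1$. The disks have radii at least $e^{-Cn}$. Lemma~\ref{l:push} gives a negligible $t$ for which $\exp(t\phi\mathbf e)\circ\hat g$ has an orbit in $U$ from $D^u$ to $D^s$. By the previous paragraph, this orbit extends to a fragile connection $q\Rightarrow p$. The dynamics near the orbit of $\hat I$ is unchanged, so the two untwisted heteroclinic points keep their opposite signatures. All perturbations were negligible in $C^k$, and we let $n\to\infty$.
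\end{proof}

\section{Examples}\label{s:ex}

Both sides of the dichotomy occur among maps with robust cycles. Take $U=M=\mathbb T^3$. The skew products of \cite[\S7.2]{AST2} lie in $\cS^\infty\cap\cP^\infty$. Those of \cite[\S7.4]{AST2} lie in $\cS^2$, but have exponential growth throughout a $C^3$-neighborhood. By Theorem~\ref{t:main}(1) they lie outside $\overline{\cS^r}$ for $r\ge3$.

The bound by the entropy cannot be lowered. When $\Lambda_f$ is a non-trivial hyperbolic basic set, the growth rate of $\#\Per_n^*(f)$ equals $\htop(f|\Lambda_f)$.

Finally, let $\cV\subset\cP^r$ be an open set of maps for which $\Lambda_f$ is transitive, for instance a set of robustly transitive partially hyperbolic diffeomorphisms with oriented one-dimensional center. By Corollary~\ref{c:tame}, the set $\cF^r$ does not meet $\cV\setminus\overline{\cS^r}$. Thus $\cV\cap\cS^r$ and $\cV\cap\cE^r$ are disjoint open sets with dense union in $\cV$. In the first, arbitrarily fast growth is generic. In the second, every map has at most exponential growth of $\#\Per_n(f)$.

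\begin{thebibliography}{AST2}
\bibitem[AM]{AM} M. Artin and B. Mazur, On periodic points, Ann. of Math. 81 (1965), 82--99.
\bibitem[AST1]{AST1} M. Asaoka, K. Shinohara and D. Turaev, Degenerate behavior in non-hyperbolic semigroup actions on the interval: fast growth of periodic points and universal dynamics, Math. Ann. 368 (2017); arXiv:1506.07279.
\bibitem[AST2]{AST2} M. Asaoka, K. Shinohara and D. Turaev, Fast growth of the number of periodic points arising from heterodimensional connections, Compos. Math. 157 (2021). Section numbers refer to the 2018 version of arXiv:1808.07218.
\bibitem[Be1]{Be1} P. Berger, Generic family displaying robustly a fast growth of the number of periodic points, Acta Math. 227 (2021), 205--262.
\bibitem[Be2]{Be2} P. Berger, Typicality of $C^\infty$-maps displaying a fast growth of the number of periodic points, arXiv:2612.43783.
\bibitem[BD]{BD} C. Bonatti and L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, Ann. of Math. 143 (1996), 357--396.
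\bibitem[BDF]{BDF} C. Bonatti, L. J. D\'iaz and T. Fisher, Super-exponential growth of the number of periodic orbits inside homoclinic classes, Discrete Contin. Dyn. Syst. 20 (2008), 589--604.
\bibitem[DF]{DF} L. J. D\'iaz and T. Fisher, Symbolic extensions for partially hyperbolic diffeomorphisms, arXiv:0906.2176.
\bibitem[GS]{GS} S. Gan and Y. Shi, $C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle, arXiv:2004.06855.
\bibitem[GST]{GST} S. Gonchenko, L. Shilnikov and D. Turaev, Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps, Nonlinearity 20 (2007), 241--275.
\bibitem[Go]{Go} N. Gourmelon, Adapted metrics for dominated splittings, Ergodic Theory Dynam. Systems 27 (2007), 1839--1849.
\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, Invariant manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[Ka]{Ka} V. Kaloshin, Generic diffeomorphisms with superexponential growth of number of periodic orbits, Comm. Math. Phys. 211 (2000), 253--271.
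\bibitem[LT]{LT} D. Li and D. Turaev, Persistence of heterodimensional cycles, Invent. Math. 236 (2024); arXiv:2105.03739.
\bibitem[LMY]{LMY} C. Luo, X. Ma and D. Yang, Growth rate of $\chi$-hyperbolic periodic points of $C^\infty$ maps in arbitrary dimensions, arXiv:2612.32928.
\bibitem[SW]{SW} Y. Shi and X. Wang, $C^r$-chain closing lemma for certain partially hyperbolic diffeomorphisms, arXiv:2210.15896.
\bibitem[St]{St} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space II, Amer. J. Math. 80 (1958), 623--631.
\end{thebibliography}

\end{document}
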